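\documentclass[10pt]{llncs}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}

\newcommand{\algo}{\textup{Spare-House}}

\begin{document}

\title{The core of housing markets respects improvement:\\ One spare house is enough}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Schlotter, Bir\'o, and Fleiner proved that the core of a Shapley--Scarf housing market respects improvement: if an agent~$p$ receives a house~$h$ in some core allocation, and her own house becomes more attractive to others, then some core allocation of the new market gives her either~$h$ or a house she prefers to~$h$.
We give a short proof of this theorem.
We put one spare copy of $p$'s house on the market and follow the single vacancy it creates, until a copy of $p$'s house is vacant and nobody wants it.
The analysis rests on one counting invariant.
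Like the original proof, ours allows partially ordered preferences and finds the new allocation in linear time.
\end{abstract}

\section{Introduction.}

In the housing markets of Shapley and Scarf~\cite{SS}, every agent owns one house, and houses are exchanged without payments.
An outcome belongs to the \emph{core} if no group of agents could all do better by exchanging their own houses.
The core is never empty, as Gale's Top Trading Cycles (TTC) algorithm shows, but it may contain many allocations, even under strict preferences.

In kidney exchange, a patient's ``house'' is her donor, and she may be able to find a better one.
A program that selects core allocations should not discourage her from doing so.
This leads to the following question, raised by Bir\'o et al.~\cite{BKKV}:
\begin{itemize}
\item[$\bullet$] If the house of an agent rises in the preferences of others, can she still do as well in the core as she could before?
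\end{itemize}
The main theorem of Schlotter, Bir\'o, and Fleiner~\cite[Theorem~2]{SBF} says that she can, and that a suitable allocation can be computed from the old one in linear time.

\subsection{Our contribution.}

We give a simpler proof of this theorem, stated below as Theorem~\ref{thm:main}.
Let $p$ be the agent whose house improves. The whole construction is the following.

\begin{center}
\begin{minipage}{0.9\textwidth}
\emph{Start from the old allocation and add a vacant copy of $p$'s house.
If somebody prefers the vacant house to the one she holds, she moves in.
If nobody does, the owner of the vacant house leaves the market with it.
Either way, one house is vacated.
Stop when the unwanted vacant house is a copy of~$p$'s, and let those who left trade among themselves.}
\end{minipage}
\end{center}

The algorithm HM-Improve of~\cite{SBF} builds an auxiliary market, with a dummy agent for each agent who has come to envy~$p$'s house, and opens a vacancy for each of them.
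Its analysis needs sub-allocations with changing source and sink sets, a notion of stability for them that is preserved by three kinds of update, and a case analysis to remove the dummy agents at the end.
The spare copy makes all of this unnecessary.
There is always exactly one vacancy, and counting shows that we end with a permutation.
Stability plays no role during the process: our key lemma (Lemma~\ref{lem:chain}) holds for an arbitrary starting permutation, and the hypothesis that the old allocation is in the core is needed only for the final contradiction.

\subsection{Related work.}

The closest work is~\cite{SBF}, and we keep several of its ideas.
Our two moves correspond to Steps~2(a) and~3 of HM-Improve.
The observation that no remaining agent envies a discarded house, and the use of TTC on the discarded agents, also come from there.
What we add is the spare copy with its stopping rule and invariant, and a tie-breaking rule that reduces the implementation to strict preferences.
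No result of~\cite{SBF} is used in our proof.
Passing a vacancy from agent to agent is a familiar form of deferred acceptance~\cite{GS}; Blum, Roth, and Rothblum~\cite{BRR} studied such \emph{vacancy chains} in two-sided markets.

Respect for improvement goes back to Balinski and S\"onmez~\cite{BS}, who considered student placement.
In housing markets, Bir\'o et al.~\cite{BKKV} established it for the strict core and for competitive allocations, and Schlotter and Mendoza-Cadena~\cite{SM} extended the result on the strict core to partial orders.
Klaus, Klijn, and Sethuraman~\cite{KKS} used the property to characterize the TTC mechanism.
These results concern smaller sets of allocations than the core.
We know of no earlier proof of Theorem~\ref{thm:main} other than the one in~\cite{SBF}.

\subsection{Organization.}

Section~\ref{sec:prelim} fixes the model.
Section~\ref{sec:main} states the theorem and then gives the algorithm, its correctness, and its running time.
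Section~\ref{sec:summary} concludes.
The appendix discusses a condition in the definition of improvement that is implicit in~\cite{SBF}.

\section{Preliminaries.}
\label{sec:prelim}

\subsection{Housing markets.}

A \emph{housing market} $H=(N,\{\prec_a\}_{a\in N})$ has a finite set~$N$ of agents, and each house bears the name of its owner.
Each $\prec_a$ is an irreflexive and transitive relation on~$N$, where $b\prec_a c$ means that $a$ \emph{prefers} $c$ to~$b$.
House~$b$ is \emph{acceptable} to~$a$ unless $b\prec_a a$.
By transitivity, a house preferred to an acceptable house is acceptable.
An \emph{allocation} is a permutation~$X$ of~$N$ in which every agent~$a$ receives an acceptable house~$X(a)$.
For $W\subseteq N$, the submarket~$H_W$ keeps only the agents and houses in~$W$.

Given a permutation~$X$, agent~$a$ \emph{envies} house~$b$ if $X(a)\prec_a b$.
A \emph{blocking cycle} for~$X$ is a cyclic sequence of one or more distinct agents, each of whom envies the house of the next.
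The \emph{core} is the set of allocations with no blocking cycle.
An agent who receives an unacceptable house forms a blocking cycle of length one, so every permutation with no blocking cycle is a core allocation.

As in~\cite{SBF}, the preferences of each agent are given by their Hasse diagram on her acceptable houses, and $|H|$ is the total size of these diagrams.
We store the diagrams as lists of in- and out-neighbors.
We use one classical result.

\begin{proposition}[\cite{SS}; running time from~\cite{ACMM}]
\label{prop:ttc}
If all preferences are linear orders, then TTC finds a core allocation, in time linear in the total length of the agents' lists of acceptable houses.
\end{proposition}

Extending partial orders to linear orders preserves all blocking cycles.
Hence every housing market has a core allocation.

\subsection{Improvements.}

A market $H'=(N,\{\prec'_a\}_{a\in N})$ is a \emph{$p$-improvement} of~$H$ if $p$ has the same preferences in both markets and, for all $a,b,c\in N\setminus\{p\}$,
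\begin{enumerate}[label=(\roman*),leftmargin=30pt]
\item $b\prec'_a c$ if and only if $b\prec_a c$;
\item if $b\prec_a p$, then $b\prec'_a p$;
\item if $p\prec'_a c$, then $p\prec_a c$.
\end{enumerate}
In words, $p$'s house may move up but not down, and nothing else changes.\footnote{The definition in~\cite{SBF} changes one agent's preferences at a time, which makes no difference. It lists only (i) and~(ii), but (iii) is used in the proof there, and the theorem is false without it; see the appendix.}
In particular, for all $a,b,c\in N$,
\begin{equation}
\label{eq:imp}
b\prec'_a c \ \text{ and } \ c\neq p \quad\Longrightarrow\quad b\prec_a c .
\end{equation}

\section{The core after an improvement.}
\label{sec:main}

\begin{theorem}[\cite{SBF}]
\label{thm:main}
Let $X$ be a core allocation of a housing market~$H$, and let $H'$ be a $p$-improvement of~$H$.
Then $H'$ has a core allocation~$X'$ with $X'(p)=X(p)$ or $X(p)\prec_p X'(p)$.
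Such an allocation can be computed from $H$, $H'$, and~$X$ in $O(|H|)$ time.
\end{theorem}

\subsection{Description of algorithm \algo{}.}

The algorithm maintains a set~$S$ of agents who are still present, a house~$Y(a)$ held by each $a\in S$, and a \emph{vacant} house~$u$.

\medskip
\noindent{\bf Initialization.}
Set $S:=N$, $Y:=X$, and $u:=p$. The vacant house is the spare copy of~$p$.

\medskip
\noindent{\bf Iteration.}
Repeatedly perform the first of the following steps that applies.
\begin{enumerate}[label={\bf Step~\arabic*.},leftmargin=55pt]
\item If some $a\in S$ has $Y(a)\prec'_a u$, choose one such agent and swap the values of $Y(a)$ and~$u$.
\item If $u\neq p$, remove agent~$u$ from~$S$ and set $u:=Y(u)$.
\item Stop.
\end{enumerate}

\noindent{\bf Output.}
Take any core allocation~$Z$ of the submarket~$H'_{N\setminus S}$.
Return the map~$X'$ that equals $Y$ on~$S$ and $Z$ on~$N\setminus S$.

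\begin{example}
Let the acceptable houses in~$H$ be as follows, best first:
\[
p:\ a,b,c,p; \qquad a:\ b,a; \qquad b:\ a,b; \qquad c:\ p,c.
\]
The allocation~$X$ in which $p$ trades with~$c$ and $a$ trades with~$b$ is in the core.
In~$H'$, agent~$a$ puts $p$ at the top of her list, so the cycle $(p,a)$ blocks~$X$.
The algorithm gives the spare copy to~$a$, who vacates~$b$.
Then $p$ moves into~$b$ and vacates~$c$.
Nobody wants~$c$, so agent~$c$ leaves and vacates her copy of~$p$.
Nobody present wants that copy, and the algorithm stops.
In the output, $p$ receives~$b$, $b$ receives~$a$, $a$ receives~$p$, and $c$ keeps her own house.
\end{example}

\subsection{Correctness of algorithm \algo{}.}

\begin{lemma}
\label{lem:chain}
For any market~$H'$, agent~$p$, and permutation~$X$, the iteration stops.
At that point $p\in S$, the map~$Y$ is a permutation of~$S$, and for every $a\in S$:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=30pt]
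\item $Y(a)=X(a)$ or $X(a)\prec'_a Y(a)$;
\item if $Y(a)\prec'_a b$, then $b\in S\setminus\{p\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Agent~$p$ is never removed.
Consider the list formed by~$u$ and the houses $Y(a)$, $a\in S$. The invariant is:
\begin{center}
\emph{the list consists of the members of~$S$, with $p$ occurring twice and all others once.}
\end{center}
This holds initially, and Step~1 only reorders the list.
In Step~2 we have $u\in S$ by the invariant, so $Y(u)$ is defined.
The house~$Y(u)$ stays on the list as the new vacant house, so both the list and~$S$ lose just the old~$u$.

Step~1 gives an agent a house she prefers, and Step~2 shrinks~$S$.
So the iteration stops, and (a) holds by transitivity.
At the end $u=p$, so by the invariant $Y$ is a permutation of~$S$.

For (b), let $b\notin S\setminus\{p\}$.
At some moment $b$ was vacant and Step~1 did not apply: when $b$ was removed or, if $b=p$, at the end.
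Agent~$a$ was present then, and did not prefer~$b$ to the house she held.
She has since moved only to better houses, so by transitivity she does not prefer~$b$ to her final house.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}, except for the running time]
By Lemma~\ref{lem:chain}, the output~$X'$ is a permutation of~$N$ that gives~$p$ either $X(p)$ or a house she prefers to it.
Suppose that a cycle~$C$ blocks~$X'$ in~$H'$.
Since $Z$ is in the core of~$H'_{N\setminus S}$, the cycle contains an agent of~$S$.
By~(b), the successor on~$C$ of any agent of~$S$ lies in $S\setminus\{p\}$, so all of~$C$ lies in $S\setminus\{p\}$.
For each agent~$a$ on~$C$ with successor~$b$, we get $X(a)\prec'_a b$ from~(a), and then $X(a)\prec_a b$ from~\eqref{eq:imp}.
Thus $C$ blocks~$X$ in~$H$, a contradiction.
\qed
\end{proof}

\subsection{Running time of algorithm \algo{}.}

The following lemma completes the proof of Theorem~\ref{thm:main}.

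\begin{lemma}
Algorithm \algo{} can be implemented to run in $O(|H|)$ time.
\end{lemma}

\begin{proof}
We first make the preferences strict.
For every agent~$a$, the house $X(a)$ is still acceptable in~$H'$: use~\eqref{eq:imp} if $a\neq p$, and recall that $p$'s preferences are unchanged.
By a graph search and a topological sort in her diagram in~$H'$, list her acceptable houses in three parts: those she prefers to~$X(a)$, then $X(a)$, then the rest.
Within each part, better houses come before worse ones.
With the unacceptable houses understood to come last, this is a linear extension of~$\prec'_a$ that has the same houses above~$X(a)$ as $\prec'_a$ does.
Hence (a) and~(b) for the extensions imply (a) and~(b) for~$H'$.
A core allocation on $N\setminus S$ for the extensions is also one for~$H'_{N\setminus S}$.
So we may run the algorithm on these lists.

Each house keeps a queue of the agents who list it, together with its rank in their lists.
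To perform Step~1, pop agents from the queue of~$u$ until one is found who is in~$S$ and ranks~$u$ above the house she holds.
A popped agent will never want~$u$ later, because agents only move to better houses or leave.
So Step~1 takes linear time in total.
Step~2 is performed fewer than $|N|$ times, and $Z$ is found in linear time by Proposition~\ref{prop:ttc}.

This gives the bound $O(|H'|)$.
A Hasse diagram can grow when $p$ moves, so to get $O(|H|)$ we avoid reading all of~$H'$.
By (i) and~(iii), only an agent $a\neq p$ who accepts~$p$ in~$H'$ can have a new diagram.
For such an agent, take her diagram in~$H$ and keep its vertex~$p$, if present, as a nameless vertex.
Add a new vertex~$p$ with the arcs incident to~$p$ in her diagram in~$H'$; there is at most one such arc per house she accepts in~$H$.
By~(i), the resulting digraph is acyclic, and reachability between its named vertices is exactly~$\prec'_a$.
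We do the search and the sort in these digraphs, whose total size is $O(|H|)$.
\qed
\end{proof}

\section{Summary and further research.}
\label{sec:summary}

One vacancy chain, started by a spare copy of the improved house, suffices to show that the core respects improvement.
Apart from the running time, we needed only that $X$ has no blocking cycle in~$H'$ that avoids~$p$.
So the argument proves a statement about a single market: \emph{if every blocking cycle of a permutation~$X$ passes through~$p$, then some core allocation gives~$p$ either $X(p)$ or a house she prefers to it.}
In particular, any house that $p$ can obtain in the core by misreporting her preferences, or a better one, is available to her in the true core.

We have not revisited the hardness results of~\cite{SBF}, or its analog of Theorem~\ref{thm:main} for \textsc{Stable Roommates}.
It would be interesting to know whether a spare copy of~$p$ also shortens the proof of the latter.

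\appendix

\section{Why an improvement must satisfy condition (iii).}

For linear orders, condition~(iii) follows from~(ii).
When ties are allowed, it prevents an agent from breaking a tie against~$p$.
Section~4.1 of~\cite{SBF} relies on it when asserting that all new envy is directed at~$p$'s house.
The following example shows that it cannot be dropped.

Let $N=\{p,q,r\}$, with $r\prec_p p\prec_p q$ and $p\prec_r r\prec_r q$.
In~$H$, agent~$q$ is indifferent between $p$ and~$r$, and prefers both to her own house.
The allocation~$X$ in which $p$ and~$q$ trade is in the core, since only $r$ envies a house.
Obtain $H'$ by setting $q\prec'_q p\prec'_q r$; this satisfies (i) and~(ii).
The only allocation in which $p$ trades is~$X$, and in~$H'$ it is blocked by the cycle $(q,r)$.
So every core allocation of~$H'$ leaves $p$ with her own house, which she finds worse than~$X(p)$.

\end{document}
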